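\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\mathbf e}
\newcommand{\dC}{\mathbb C}
\newcommand{\dH}{\mathbb H}
\newcommand{\dN}{\mathbb N}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fT}{\mathfrak T}
\newcommand{\rD}{\mathrm D}
\newcommand{\rF}{\mathrm F}
\newcommand{\rG}{\mathrm G}
\newcommand{\rU}{\mathrm U}
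\newcommand{\rd}{\,\mathrm d}
\newcommand{\sS}{\mathscr S}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfX}{\mathsf X}
\newcommand{\DDc}{\mathrm D\mathrm D^{\mathtt c}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of the archimedean averaging formula]
{A short proof of the archimedean averaging formula for general weights over Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Yifeng Liu's averaging formula, which expresses canonical archimedean heights of weighted special divisors on unitary and orthogonal Shimura curves through derivatives of Whittaker functions. The derivative is read off from one explicit Laplace transform, for all weights at once.
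\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A formula of Gross--Zagier type contains an identity at infinity, between values of a Green function and derivatives of an archimedean integral. For modular curves, this identity appears in \cite{GZ86} in weight $2$ and in \cite{Zha97,LS} in higher weights, where the local height is Brylinski's pairing \cite{Bry89} on divisors with coefficients in a variation of Hodge structure. In Kudla's program the integral is a Whittaker function, and the identity is called the archimedean arithmetic Siegel--Weil formula. For constant coefficients, it was proved by Kudla \cite{Kud97} for orthogonal curves and by Liu \cite{Liu11} for unitary groups, and later in greater generality by Garcia--Sankaran \cite{GS19} and Bruinier--Yang \cite{BY21}.

Recently, Liu \cite{Liu26a} obtained an averaging formula for canonical heights of general weights over Shimura curves. It supplies the archimedean part of his formula for central $L$-derivatives in \cite{Liu26b}. His proof, the only one we know, derives a Green equation for Funke--Millson forms in the Fock model, deforms the star product by the method of \cite{GS19}, and analyzes the $K$-types of a degenerate principal series. It then takes asymptotics from \cite{GS19} and a constant from the case of the trivial weight, and concludes by the local theta dichotomy. The purpose of this article is to give a proof that needs none of these tools. It is organized as follows.
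\begin{itemize}
\item In \S\ref{ss:2}, we write down a Green function of general weight and check its equation by differentiating under the integral sign.
\item In \S\ref{ss:3}, we state a local formula and deduce the averaging formula over unitary Shimura curves.
\item In \S\ref{ss:4}, we prove the local formula.
\item In \S\ref{ss:5}, we carry the argument over to orthogonal Shimura curves.
\end{itemize}

We now state the theorem; the remaining definitions are in \S\ref{ss:3}. Let $E/F$ be a CM extension and $u_0$ a complex embedding of $E$ above a real place $v_0$. Let $V$ be an anisotropic hermitian plane over $E$, indefinite at $v_0$ and positive definite at the other real places. Put $H=\rU(V)$, and let $X_L$ be its Shimura curve of neat level $L$. Fix a nonzero weight $\lambda=(b_u)_u\in\dN^{\Hom(E,\dC)}$, and put $k_v=b_u+b_{\ol u}+2$ for $u$ above $v$. Let $G_r$ be the quasi-split unitary group in $2r$ variables and $\dH_1$ the symmetric domain of $G_1$. For $t\in F$ and $\tau\in\dH_1$, put
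\[
\be_t(\tau)=\prod_{v\mid\infty}(\IM\tau_v)^{k_v/2}e^{2\pi i\,v(t)\tau_v}.
\]

\begin{theorem}[{\cite[Theorem~1.2]{Liu26a}}]\label{th:main}
Let $\phi_1,\phi_2\in\sS(V\otimes_F\bA_F^\infty)^L$ be such that $\Phi^\infty=\phi_1\otimes\ol{\phi_2}$ is regularly supported. Let $K\subseteq G_1(\bA_F^\infty)$ be an open compact subgroup fixing $\phi_1$, and $\dH_1^K$ a fundamental domain for $\Gamma=G_1(F)\cap K$. Then for all $t_2\in F$, $\tau_2\in\dH_1$, and every holomorphic cusp form $f$ of level $\Gamma$ and weights $(2b_u+1,-2b_{\ol u}-1)_u$, we have
\begin{align*}
&\vol(L,\mathrm d^\natural h)\int_{\dH_1^K}\ol{f(\tau_1)}\sum_{t_1\in F}\be_{t_1}(\tau_1)\be_{t_2}(\tau_2)
\left\langle\rD_{t_1}^\lambda(\phi_1),\rD_{t_2}^\lambda(\phi_2)\right\rangle_{X_L}\rd\tau_1\\
&\qquad=\frac12\int_{\dH_1^K}\ol{f(\tau_1)}\sum_{t_1\in F}\sum_{T\in\fT(t_1,t_2)_{v_0}}
W'_T(0,g_{\tau_1,\tau_2},\Phi_\lambda\otimes\Phi^\infty)\rd\tau_1,
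\end{align*}
and both sides converge absolutely.
\end{theorem}

We make explicit three conventions that are implicit in \cite{Liu26a}. The left-hand side depends on $\tau_i$ through the factors $\be_{t_i}(\tau_i)$. Fundamental domains are those of reduction theory, covered by finitely many rational translates of Siegel sets. Finally, $K$ fixes $\phi_1$, which loses no generality (Remark~\ref{re:level}).

The proof shows that the two sums over $t_1$ differ by a theta series in the image of the raising operator, which is therefore orthogonal to $f$. The main point is the evaluation of $W'_T$ at $v_0$. We observe that it is the inverse Laplace transform of $-M(Z)\log\det(Y-Z)$, where $M$ is a monomial divided by a power of $\det Z$, and $Y=\diag(\eta_1,\eta_2)$ records the imaginary parts of $\tau_1,\tau_2$. As $\eta_2\to\infty$, Frullani's integral for the logarithm produces the Green function, with its constant. The derivative in $\eta_2$ is a theta kernel, by a congruence between monomials modulo a $2\times2$ determinant.

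Several ideas come from earlier work. The Green function is that of \cite{Kud97,Liu26a}, written as a different integral, and its tail form is that of \cite{KM86,FM06}. Comparing heights modulo theta series follows \cite[Proposition~10.1]{LL21}. The study of Whittaker functions as integrals on tube domains goes back to Shimura \cite{Shi82}. The idea of sending a single radial parameter to infinity is taken from Bruinier--Yang \cite{BY21}, who treat the trivial weight using Shimura's hypergeometric functions and induction on the genus.

Apart from textbook material, we use only three results, (B), (W) and (SW) in \S\ref{ss:3}. All three are already needed to define the terms of Theorem~\ref{th:main}.

\subsubsection*{Notation}
\begin{itemize}
\item Hermitian forms are linear in the first variable. For a tuple $x$ of vectors, put $S(x)=((x_i,x_j))_{i,j}$ and $T(x)=\frac12S(x)$.
\item The symbol $\doteq$ means equality up to a positive factor depending only on the weight.
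\item For a complex variable $a$, put $\partial=\partial/\partial a$ and $\ol\partial=\partial/\partial\ol a$. The Hermite polynomials $\cH_{m,n}=e^{-\partial\ol\partial}(a^m\ol a^n)$ satisfy
\begin{equation}\label{eq:hermite}
\sum_{m,n}\cH_{m,n}(a)\frac{\xi^m\zeta^n}{m!\,n!}=e^{\xi a+\zeta\ol a-\xi\zeta},\qquad
\cH_{m,n}(a)e^{-|a|^2}=(-\ol\partial)^m(-\partial)^ne^{-|a|^2}.
\end{equation}
\end{itemize}

\section{Green functions with coefficients}\label{ss:2}

In this section, we work at one real place. Fix $b',b''\in\dN$ and put $b=b'+b''$.

Let $U$ be a complex hermitian plane. For $x\in U$, let $[x]$ be the orthogonal projection of $x^{\otimes b'}\otimes\ol x^{\otimes b''}$ to the tensors killed by all contractions $U\otimes\ol U\to\dC$. These vectors span an irreducible representation $\mathtt S(U)$ of the unitary group, a twist of $\Sym^bU$. By invariant theory,
\[
([x_1],[x_2])=P(S(x_1,x_2))
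\]
for a polynomial $P$. It does not depend on the signature, because all hermitian planes become isomorphic after complexification. Put
\[
p(a,\ell)=P\begin{pmatrix}\ell&a\\ \ol a&1\end{pmatrix},\qquad q=p(1,1).
\]
Taking $U$ positive definite, we see that $q>0$. In that case the map $x\mapsto[x]$ is harmonic, since the Laplacian of $x^{\otimes b'}\otimes\ol x^{\otimes b''}$ is a sum of insertions of the hermitian form, which the projection kills.

Now let $U$ have signature $(1,1)$, and let $\fD$ be the space of its negative lines. A \emph{frame} is an orthogonal basis $(e_+,e_-)$ with norms $1,-1$; it lies over $\dC e_-\in\fD$. Given one frame, the frames
\begin{equation}\label{eq:frame}
(1-|z|^2)^{-1/2}(e_++\ol ze_-,\ ze_++e_-),\qquad|z|<1,
\end{equation}
identify $\fD$ with the unit disc. Put $\Omega=\frac i{2\pi}(1-|z|^2)^{-2}\rd z\wedge\mathrm d\ol z$. For a vector $x$ and a variable frame, we always write
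\[
x=ae_++ce_-,\qquad\ell=(x,x),\qquad\rho=|c|^2=|a|^2-\ell.
\]
For $x\neq0$, the zero locus $\fD_x$ of $\rho$ is a point if $\ell>0$ and is empty otherwise.

The constant local system $\mathtt S(U)$ on $\fD$ underlies a variation of Hodge structure $\cV$, in which $\cV^{(j,-j)}$ is the part where the rotation $(e_+,e_-)\mapsto(e_+,\zeta e_-)$ acts by $\zeta^j$. Thus $\cV^{(0,0)}$ is the line spanned by $[e_+]$. We identify a section $\sigma$ of this line with the function $(\sigma,[e_+])$ on frames. For example, the $(0,0)$-component of the flat section $[x]$ is $p(a,\ell)$.

Split the flat connection by types as $\rD=\partial'+\ol\partial'+\nabla'+\ol\nabla'$, where $\partial',\ol\partial'$ preserve the Hodge type and $\nabla',\ol\nabla'$ are bundle maps shifting it in opposite directions. The operator that replaces $\mathrm{dd}^c$ for sections of $\cV$ is
\[
\DDc=\tfrac i{2\pi}(\partial'\ol\partial'+\ol\nabla'\nabla').
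\]
It preserves Hodge types, and it kills flat sections because $\DDc=-\rD^{\mathtt c}\rD$.

\begin{lem}\label{le:operator}
On $\cV^{(0,0)}$, the operator $\DDc$ is formally self-adjoint. Put $\gamma=b'(b''+1)$. For fixed $x$ and a section of the form $R(a)$, we have
\begin{equation}\label{eq:operator}
\DDc R=\big(\ol\partial(\rho\,\partial R)-\gamma R\big)\Omega.
\end{equation}
Moreover, for all $a$ and $\ell$,
\begin{equation}\label{eq:legendre}
\ol\partial\big((|a|^2-\ell)\,\partial p(a,\ell)\big)=\gamma\,p(a,\ell).
\end{equation}
\end{lem}

\begin{proof}
Let $\sfX$ be the invariant vector field on frames given by $\partial/\partial z$ at $z=0$ in \eqref{eq:frame}. The invariant operators $\DDc$ and $\Omega\cdot\ol\sfX\sfX$ have the same principal symbol. As $\fD$ has no nonzero invariant vector field, $\DDc=\Omega\cdot(\ol\sfX\sfX-\gamma)$ for some constant $\gamma$. We have $\sfX R=-c\,\partial R$, $\ol\sfX R=-\ol c\,\ol\partial R$ and $\ol\sfX c=-a$, which gives \eqref{eq:operator}. Applying this to the $(0,0)$-component of $[x]$ gives \eqref{eq:legendre} for $|a|^2>\ell$, hence identically. For isotropic $x$ all contractions vanish, so $p(a,0)=a^{b'}\ol a^{b''}$ and $\gamma=b'(b''+1)$. Finally, the formal adjoint of $\sfX$ is $-\ol\sfX$.
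\end{proof}

A \emph{divisor} $\sfv$ is a finite collection of vectors $\sfv_z\in\cV^{(0,0)}_z$. For a section $\sigma$, put $(\sigma,\sfv)=\sum_z(\sigma(z),\sfv_z)$. A \emph{Green function} for $\sfv$, with smooth \emph{tail form} $\varphi\Omega$, is a locally integrable section $g$ such that $\DDc g+\delta_\sfv=[\varphi\Omega]$. This means that
\begin{equation}\label{eq:current}
\int(\DDc\sigma,g)+(\sigma,\sfv)=\int(\sigma,\varphi)\Omega
\end{equation}
for all smooth compactly supported $\sigma$. The Hodge decomposition is orthogonal, so we may and will replace every Green function by its $(0,0)$-component.

\begin{definition}\label{de:green}
For $x\neq0$, let $\sfv(x)$ be the divisor with value $[x]$ on $\fD_x$. For $\eta>0$, define sections of $\cV^{(0,0)}$ by
\begin{gather*}
g_\eta(x)=\int_\rho^\infty p(a,\ell+r)e^{-\eta r}\frac{\mathrm dr}r,\\
\nu_\eta(x)=q\eta^{-b/2}\cH_{b',b''}(\sqrt\eta\,a)e^{-\eta\rho},\qquad
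\varphi_\eta(x)=q\eta^{-b/2}\cH_{b'+1,b''+1}(\sqrt\eta\,a)e^{-\eta\rho}.
\end{gather*}
\end{definition}

We have $g_\eta(x)=\eta^{-b/2}g_1(\sqrt\eta\,x)$, and likewise for $\nu$ and $\varphi$. The substitution $r\mapsto r+\rho$ shows that
\begin{equation}\label{eq:bound}
|g_1(x)|\ll(1+|a|)^b(1+|\log\rho|)e^{-\rho}.
\end{equation}

\begin{lem}\label{le:green}
We have $g_\eta(x)=\int_\eta^\infty\nu_\theta(x)\rd\theta/\theta$ away from $\fD_x$. The section $g_\eta(x)$ is a Green function for $\sfv(x)$ with tail form $\varphi_\eta(x)\Omega$.
\end{lem}

\begin{proof}
The polynomial $Q(a,w)=p(a,|a|^2+|w|^2)$ is harmonic on $\dC^2$, and $Q(a,0)=qa^{b'}\ol a^{b''}$. Its Gaussian average in $w$ is therefore
\[
\int_0^\infty p(a,|a|^2+r)e^{-r}\rd r=(e^{\partial_w\partial_{\ol w}}Q)(a,0)=e^{-\partial\ol\partial}Q(a,0)=q\cH_{b',b''}(a).
\]
After scaling, this says that $\nu_\eta(x)=\eta\int_\rho^\infty p(a,\ell+r)e^{-\eta r}\rd r$, and the first assertion follows.

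For the second, we may take $\eta=1$. In the following expression the boundary terms cancel:
\[
\rho\,\partial g_1-\partial\nu_1=\int_\rho^\infty(|a|^2-\ell-r)\,\partial p(a,\ell+r)\,e^{-r}\frac{\mathrm dr}r.
\]
The integrand vanishes at $r=\rho$. Applying $\ol\partial$ and using \eqref{eq:legendre} and \eqref{eq:hermite}, we get
\[
\ol\partial(\rho\,\partial g_1)-\gamma g_1=\partial\ol\partial\nu_1=\varphi_1.
\]
By \eqref{eq:operator}, this is the Green equation away from $\fD_x$. Near $\fD_x$, the sum $g_1+p(a,\ell)\log\rho$ is smooth, and $\rho=\ell|z|^2/(1-|z|^2)$ in a coordinate centered there. The section $p(a,\ell)$ has value $[x]$ at $\fD_x$. Since $\DDc$ has principal part $\mathrm{dd}^c$ and terms of lower order create no point mass, the Poincar\'e--Lelong formula gives the term $\delta_{\sfv(x)}$.
\end{proof}

\section{Averaging formula over unitary Shimura curves}\label{ss:3}

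In this section, we define the two sides of Theorem~\ref{th:main} and prove it, granting a local formula.

For each real place $v$, choose $u$ above it, with $u_0$ above $v_0$, and apply \S\ref{ss:2} to $V_v$ with $(b',b'')=(b_u,b_{\ol u})$. The factors $\mathtt S(V_v)$ with $v\neq v_0$ are given Hodge type $(0,0)$. Then $\bigotimes_v\mathtt S(V_v)$ defines a variation of Hodge structure on the compact curve
\[
X_L=H(F)\backslash\big(\fD\times H(\bA_F^\infty)/L\big).
\]
For $x\in V$, the symbols $\sfv(x),g_\eta(x),\nu_\eta(x),\varphi_\eta(x)$ denote the objects attached to $x_{v_0}$, tensored with $\bigotimes_{v\neq v_0}[x_v]$.

\begin{definition}
Let $t\in F$, and let $\phi\in\sS(V\otimes_F\bA_F^\infty)^L$ satisfy $\phi(0)=0$. The \emph{special divisor} $\rD_t^\lambda(\phi)$ is the divisor on $X_L$ whose pullback to $\fD\times\{h\}$ is
\[
\sum_{x\in V,\ T(x)=t}\phi(h^{-1}x)\,\sfv(x).
\]
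Replacing $\sfv$ by $g_\eta$ and by $\varphi_\eta$ defines sections $\rG_t(\phi,\eta)$ and $\rF_t(\phi,\eta)$.
\end{definition}

The terms of the last two series, and their derivatives, have Gaussian decay in $x$, locally uniformly on $\fD$. By Lemma~\ref{le:green}, $\rG_t(\phi,\eta)$ is a Green function for $\rD_t^\lambda(\phi)$ with tail form $\rF_t(\phi,\eta)\Omega$.

As $\lambda\neq0$, all divisors on $X_L$ are cohomologically trivial. The height pairing rests on the following fact.
\begin{itemize}
\item[(B)] A cohomologically trivial divisor has a Green function with zero tail form \cite[Proposition~2.9]{Bry89}.
\end{itemize}
If $g_1^\heartsuit$ is such a function for $\sfv_1$, and $\sfv_2$ has support disjoint from that of $\sfv_1$, then the \emph{canonical height pairing} is $\langle\sfv_1,\sfv_2\rangle_{X_L}=\frac12(g_1^\heartsuit,\sfv_2)$.

We turn to the analytic side. Let $\psi$ be the standard additive character, and $\omega$ the Weil representation for $\psi$ and the trivial splitting character. Write $m(A)$, $n(B)$ and $\mathtt w$ for the usual Levi, unipotent and Weyl elements, so that $\omega(n(B))$ is multiplication by $\psi(\tr BT(x))$. For $\tau\in\dH_1$, put $g_\tau=n(\RE\tau)m((\IM\tau)^{1/2})$. The same formula with $\tau=\diag(\tau_1,\tau_2)$ defines $g_{\tau_1,\tau_2}\in G_2(F_\infty)$.

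We regard $f$ as a function on $\Gamma\backslash G_1(F_\infty)$, write $f(\tau)=f(g_\tau)$, and let $\mathrm d\tau$ be the invariant measure. The weights in Theorem~\ref{th:main} are twice the Harish-Chandra parameters. Concretely, at $v$ the form $f$ has weight $k_v$ under $\SO(2)$ and central character $\zeta\mapsto u(\zeta)^{b_u-b_{\ol u}}$.

Put $\Phi_\lambda=\bigotimes_{v\mid\infty}\Phi_{\lambda_v}$, where
\[
\Phi_{\lambda_v}(x_1,x_2)=([x_1],[x_2])e^{-\pi\tr S(x_1,x_2)}
\]
for $x_1,x_2$ in the \emph{positive definite} plane $\dC^2$. For a nonsingular hermitian matrix $T$, the local or global \emph{Whittaker function} is the continuation from $\RE s\gg0$ of
\[
W_T(s,g,\Phi)=\int\big(\omega(\mathtt wn(B)g)\Phi\big)(0)\,|\det A(\mathtt wn(B)g)|_E^s\,\psi(-\tr TB)\rd B.
\]
Here $A(\cdot)$ is the Levi part in the Iwasawa decomposition, and $\mathrm dB$ is self-dual. A prime denotes the derivative in $s$. We use the following facts.
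\begin{itemize}
\item[(W)] At a real place, $W_T(s,g,\Phi)$ is entire in $s$ and continuous in $(s,g)$ \cite{Wal88}. It is then continuous in $(s,T)$, because translating $g$ by the Levi subgroup moves $T$ through an open set.
\item[(SW)] The finite part $W_T(s,1,\Phi^\infty)$ is holomorphic at $s=0$. There is a Haar measure $\mathrm d^\natural h$, independent of $T$ and $\Phi^\infty$, such that
\[
W_T(0,1,\Phi^\infty)=(8\pi^3)^{-[F:\dQ]}\int_{H(\bA_F^\infty)}\Phi^\infty(h^{-1}x)\rd^\natural h
\]
for every finite adelic pair $x$ with $T(x)=T$; the value is $0$ if there is no such pair. This is the local Siegel--Weil formula (compare \cite[Proposition~5.3.3]{KRY06}), and it defines $\mathrm d^\natural h$.
\end{itemize}
The set $\fT(t_1,t_2)_{v_0}$ consists of the hermitian matrices $T$ over $E$ with diagonal $(t_1,t_2)$ and $v_0(\det T)<0$. We call $\Phi^\infty$ \emph{regularly supported} if, for some finite place $v$, it vanishes wherever $\det T(x_v)=0$.

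The following local formula is proved in \S\ref{ss:4}.

\begin{theorem}\label{th:local}
Work at a real place $v$, with $k=b+2$. Let $T$ be a nonsingular hermitian matrix, and put
\[
y_j=\IM\tau_j,\qquad\eta_j=2\pi y_j,\qquad C_T=8\pi^3(y_1y_2)^{k/2}e^{2\pi i(T_{11}\tau_1+T_{22}\tau_2)}.
\]
\begin{enumerate}
\item The value $W_T(0,g_{\tau_1,\tau_2},\Phi_{\lambda_v})$ is $C_TP(2T)$ if $T>0$, and is $0$ otherwise.
\item There is a constant $\alpha>0$, depending only on the weight, such that if $T=T(x_1,x_2)$ for a basis of a plane of signature $(1,1)$, then
\[
C_T^{-1}W'_T(0,g_{\tau_1,\tau_2},\Phi_{\lambda_v})=\big(g_{\eta_1}(x_1),\sfv(x_2)\big)+\alpha\int_\fD\big(\varphi_{\eta_1}(x_1),g_{\eta_2}(x_2)\big)\Omega.
\]
\end{enumerate}
\end{theorem}

We now take the data of Theorem~\ref{th:main}. We may assume $\Phi^\infty\neq0$, so that $\phi_1(0)=\phi_2(0)=0$. The next lemma makes the value of $\alpha$ irrelevant.

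\begin{lem}\label{le:theta}
Put $\Theta(\tau)=\sum_{t\in F}\be_t(\tau)\rF_t(\phi_1,2\pi\IM\tau_{v_0})$. At every point of $X_L$, the function $\ol f\Theta$ is $\Gamma$-invariant and has integral $0$ over $\Gamma\backslash\dH_1$.
\end{lem}

\begin{proof}
Fix a frame and $h\in H(\bA_F^\infty)$. Let $\tilde\varphi$ and $\tilde\nu$ be the Schwartz functions on $V\otimes_\dQ\dR$ obtained by multiplying $\varphi_{2\pi}$ and $\nu_{2\pi}$ by $\prod_ve^{-\pi(x_v,x_v)}$. The theta series
\[
\theta(g,\tilde\varphi)=\sum_{x\in V}\phi_1(h^{-1}x)\,\omega(g)\tilde\varphi(x)
\]
and $\theta(g,\tilde\nu)$ are left $\Gamma$-invariant and of moderate growth, and $\Theta(\tau)=\theta(g_\tau,\tilde\varphi)$. On a real quadratic space of signature $(n_+,n_-)$, a Hermite function of degree $m$ in the positive variables has weight $m+(n_+-n_-)/2$; a homogeneous harmonic polynomial times the Gaussian is one such function. The center acts by scaling $x$. Hence $\tilde\varphi$ has the same weights and central character as $f$, while $\tilde\nu$ has weight $k-2$ at $v_0$, where $k=k_{v_0}$.

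Write $\tau$ for $\tau_{v_0}$ and $y$ for its imaginary part. By \eqref{eq:hermite}, the factor at $v_0$ of $y^{k/2-1}\omega(g_\tau)\tilde\nu$ is
\[
q(2\pi)^{-b}e^{\pi i\ell\ol\tau}(-\ol\partial)^{b'}(-\partial)^{b''}\big(ye^{-2\pi y|a|^2}\big).
\]
That of $y^{k/2}\omega(g_\tau)\tilde\varphi$ is obtained by inserting $(2\pi)^{-1}\partial\ol\partial$, which acts on $ye^{-2\pi y|a|^2}$ as $-y^2\partial_y$. Therefore
\[
y^{k/2}\omega(g_\tau)\tilde\varphi=-2iy^2\partial_\tau\big(y^{k/2-1}\omega(g_\tau)\tilde\nu\big).
\]
So $\theta(\cdot,\tilde\varphi)$ is the image of $-\theta(\cdot,\tilde\nu)$ under the Maass raising operator at $v_0$. Since $f$ decays rapidly, we may integrate by parts, and the lowering operator kills $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\eta_j=2\pi\IM\tau_{j,v_0}$. Abbreviate $\rD_j=\rD^\lambda_{t_j}(\phi_j)$, $\rG_j=\rG_{t_j}(\phi_j,\eta_j)$ and $\rF_1=\rF_{t_1}(\phi_1,\eta_1)$. By regularity, only bases $(x_1,x_2)$ of $V$ contribute to the sums below. In particular, $\rD_1$ and $\rD_2$ have disjoint supports.

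Choose Green functions $\rG_j^\heartsuit$ for $\rD_j$ with zero tail form. The section $\sigma=\rG_1-\rG_1^\heartsuit$ satisfies $\DDc\sigma=\rF_1\Omega$, so it is smooth by ellipticity. Inserting it in the equation \eqref{eq:current} for $\rG_2^\heartsuit$ gives
\begin{equation}\label{eq:geometric}
2\langle\rD_1,\rD_2\rangle_{X_L}=(\rG_1,\rD_2)+\int_{X_L}(\rF_1,\rG_2^\heartsuit)\Omega.
\end{equation}

Let $T\in\fT(t_1,t_2)_{v_0}$. The factor of $W_T$ at $v_0$ vanishes at $s=0$. If $V$ does not represent $T$, then a second factor vanishes by the Hasse principle, so $W'_T=0$. If $T=T(x_1,x_2)$, then (SW) and Theorem~\ref{th:local} show that $W'_T$ is the right-hand side of Theorem~\ref{th:local}(2), multiplied by
\[
\vol(L,\mathrm d^\natural h)\,\be_{t_1}(\tau_1)\be_{t_2}(\tau_2)\prod_{v\neq v_0}([x_{1,v}],[x_{2,v}])\sum_{h\in H(\bA_F^\infty)/L}\Phi^\infty(h^{-1}x).
\]
The group $H(F)$ acts simply transitively on the pairs with moment matrix $T$, and freely on $\fD\times H(\bA_F^\infty)/L$. Unfolding therefore gives
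\begin{equation}\label{eq:analytic}
\sum_{T\in\fT(t_1,t_2)_{v_0}}W'_T=\vol(L,\mathrm d^\natural h)\,\be_{t_1}(\tau_1)\be_{t_2}(\tau_2)\Big((\rG_1,\rD_2)+\alpha\int_{X_L}(\rF_1,\rG_2)\Omega\Big).
\end{equation}
By \eqref{eq:geometric} and \eqref{eq:analytic}, the integrands on the two sides of the theorem differ by
\[
\tfrac12\vol(L,\mathrm d^\natural h)\,\be_{t_2}(\tau_2)\int_{X_L}\big(\ol{f(\tau_1)}\Theta(\tau_1),\ \rG_2^\heartsuit-\alpha\rG_2\big)\Omega.
\]
The section $\rG_2^\heartsuit-\alpha\rG_2$ is integrable and independent of $\tau_1$. By Lemma~\ref{le:theta}, the difference has integral $0$.

It remains to check absolute convergence, which also justifies the interchanges. As $X_L$ is compact, we may let $z$ range over a compact set and $h$ over a finite set. Then $x_1$ ranges over a lattice, and $\rD_2$ has finitely many terms $\sfv(x_2)$. At $\fD_{x_2}$, the quantity $\rho$ attached to $x_1$ is a fixed multiple of $v_0(\det S(x_1,x_2))$. This determinant is a nonzero element of a fixed fractional ideal, and its conjugates are $O(\|x_1\|^2)$. Taking its norm, we find $|\log\rho|\ll\log(2+\|x_1\|)$.

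Put $y_v=\IM\tau_{1,v}$. By \eqref{eq:bound}, each term of $\be_{t_1}(\tau_1)(\rG_1,\rD_2)$ or of $\Theta(\tau_1)$ is now bounded by a polynomial in $\|x_1\|$ and the $y_v^{\pm1}$, times $\exp(-\delta\sum_vy_v\|x_{1,v}\|^2)$ with a fixed $\delta>0$. The series defining $\rG_2$ converges absolutely in $L^1$. Thus all our sums, with absolute values inserted, are bounded by a polynomial in the $y_v^{\pm1}$. Such a polynomial has moderate growth on each rational translate of a Siegel set, where $f$ decays rapidly. This completes the proof.
\end{proof}

\begin{remark}\label{re:level}
The invariance of $\phi_1$ under $K$ is not written in the statement in \cite{Liu26a}, but its proof uses it to regard the integral of $\ol f\Theta$ as a theta lift. Nothing is lost by requiring it. If the identity holds for every fundamental domain, then the difference of the integrands is $\Gamma$-invariant, as one sees by moving a small ball by an element of $\Gamma$. Conversely, whenever this difference is $\Gamma$-invariant, the identity follows from Theorem~\ref{th:main} for the stabilizer of $\phi_1$ in $K$.
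\end{remark}

\section{Proof of Theorem \ref{th:local}}\label{ss:4}

We begin with measures. For a plane $U$ of either signature, the bases form a torsor under $\mathrm{GL}_2(\dC)$, and the fibers of $x\mapsto S(x)$ are torsors under the unitary group. Lebesgue measure on $U^2$ is therefore a constant multiple of Haar measure on the fibers times Lebesgue measure in $S$, since both scale by $|\det|^4$.

Normalize $\mathrm dS$ so that the image of Lebesgue measure on $(\dC^2)^2$ is $1_{S>0}\rd S$. For $S=2T$ and the self-dual measure $\mathrm dT$, we have $\mathrm dS=8\pi^3\rd T$. Indeed, the Gaussian has integral $1$, while
\[
\int_{T>0}e^{-2\pi\tr T}\rd T=\int_0^\infty\!\!\int_0^\infty2\pi t_1t_2\,e^{-2\pi(t_1+t_2)}\rd t_1\rd t_2=\frac1{8\pi^3}.
\]

For a complex $2\times2$ matrix $Z$, put $\RE Z=\frac12(Z+Z^*)$. The Laplace transform $\cL R(Z)=\int R(S)e^{-\tr ZS}\rd S$ is inverted by
\begin{equation}\label{eq:inverse}
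\int N(\pi(y-iB))e^{-2\pi i\tr TB}\rd B=8\pi^3e^{-2\pi\tr yT}(\cL^{-1}N)(2T).
\end{equation}
This formula defines a distribution $\cL^{-1}N$ whenever $N$ is holomorphic on a tube with convex base, with polynomial growth locally uniformly in $\RE Z$. By Cauchy's theorem, it does not depend on $y$.

Call $N$ \emph{negligible} if it is holomorphic on $\RE Z>0$ and polynomially bounded on each region $\RE Z\geq\delta>0$. Then $\cL^{-1}N$ vanishes on $\{\det S<0\}$. To see this, choose $\xi$ with $\xi^*S\xi<0$, replace $y$ by $y+r\xi\xi^*$ in \eqref{eq:inverse}, and let $r\to\infty$. The growth conditions needed below all follow from
\begin{equation}\label{eq:det}
|\det Z|\geq\det\RE Z,\qquad|\IM\log\det Z|<\pi\qquad(\RE Z>0),
\end{equation}
which one checks by diagonalizing the two hermitian parts of $Z$ simultaneously.

Put $P_+=P\cdot1_{S>0}$ and
\[
M(Z)=\cL P_+(Z)=\int_{(\dC^2)^2}([x_1],[x_2])e^{-\tr ZS(x)}\rd x.
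\]

\begin{lem}\label{le:laplace}
For $\RE Z>0$, we have $M(Z)\doteq(-Z_{12})^{b'}(-Z_{21})^{b''}(\det Z)^{-b-2}$.
\end{lem}

\begin{proof}
This is the classical argument for the Bochner--Hecke identity. It suffices to take $Z$ hermitian, so that
\[
\tr ZS(x)=Z_{11}\Big\|x_1+\frac{Z_{12}}{Z_{11}}x_2\Big\|^2+\frac{\det Z}{Z_{11}}\|x_2\|^2.
\]
By the mean value property of the harmonic map $[x_1]$, integration in $x_1$ gives
\[
\pi^2qZ_{11}^{-b-2}(-Z_{12})^{b'}(-Z_{21})^{b''}\|x_2\|^{2b}e^{-\|x_2\|^2\det Z/Z_{11}}.
\]
Integration in $x_2$ contributes a positive multiple of $(Z_{11}/\det Z)^{b+2}$.
\end{proof}

Now put $y=\diag(y_1,y_2)$, $Y=\diag(\eta_1,\eta_2)$ and $Z=\pi(y-iB)$. The Weil index of $(\dC^2)^2$ is $1$, so at $g=\mathtt wn(B)m(y^{1/2})$ we have
\[
\omega(g)\Phi_{\lambda_v}(0)=(\det y)^{k/2}M(Z),\qquad
|\det A(g)|_E=\frac{\det y}{|\det(y-iB)|^2}=\frac{\pi^4\det y}{\det Z\det(Y-Z)}.
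\]
Hence, as distributions on $\{\det T\neq0\}$,
\begin{equation}\label{eq:whittaker}
C_T^{-1}W_T(s,g_{\tau_1,\tau_2},\Phi_{\lambda_v})=\cL^{-1}\left[M(Z)\Big(\frac{\pi^4\det y}{\det Z\det(Y-Z)}\Big)^s\right](2T).
\end{equation}
This holds for $\RE s\gg0$ by definition, and for all $s$ by (W). Setting $s=0$ proves part~(1).

From now on, all distributions are restricted to $\{\det S<0\}$. The functions $M$ and $M\log\det Z$ are negligible. So the derivative of \eqref{eq:whittaker} at $s=0$ is $\cW_Y(2T)$, where
\[
\cW_Y=-\cL^{-1}\big[M(Z)\log\det(Y-Z)\big],\qquad0<\RE Z<Y.
\]
We determine $\cW_Y$ from its limit and its derivative in $\eta_2$. Write $S=S(x_1,x_2)$ for a basis of a plane of signature $(1,1)$.

\begin{lem}\label{le:limit}
As distributions in $S$, we have $\lim_{\eta_2\to\infty}\cW_Y(S)=(g_{\eta_1}(x_1),\sfv(x_2))$. The right-hand side is continuous in $S$.
\end{lem}

\begin{proof}
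Keep $\RE Z$ fixed. As $M$ is negligible, we may subtract $\log\eta_2$ from $\log\det(Y-Z)$. The difference is $O(\log(2+\|Z\|))$ uniformly for large $\eta_2$, by \eqref{eq:det}, and tends to
\[
\log(\eta_1-Z_{11})=\int_0^\infty\big(e^{-r}-e^{-\eta_1r}e^{rZ_{11}}\big)\frac{\mathrm dr}r.
\]
This integral converges absolutely with a polynomial bound in $Z$. With $\epsilon=\diag(1,0)$, the function $e^{rZ_{11}}M$ is the Laplace transform of $P_+(S+r\epsilon)$. The limit is therefore
\begin{equation}\label{eq:limit}
\int_0^\infty P_+(S+r\epsilon)e^{-\eta_1r}\frac{\mathrm dr}r,
\end{equation}
which is continuous on $\{\det S<0\}$ by dominated convergence. If $S_{22}\leq0$, it vanishes, and so does $\sfv(x_2)$. Otherwise choose a frame with $x_2=\sqrt{S_{22}}\,e_+$, and attach $a,\ell,\rho$ to $x_1$. Then $S+r\epsilon>0$ exactly when $r>\rho$, and $P(S+r\epsilon)=S_{22}^{b/2}p(a,\ell+r)$. By Definition~\ref{de:green}, \eqref{eq:limit} equals $(g_{\eta_1}(x_1),\sfv(x_2))$.
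\end{proof}

\begin{lem}\label{le:derivative}
There is a constant $\alpha>0$, depending only on the weight, such that as distributions in $S$,
\[
-\eta_2\frac{\partial\cW_Y}{\partial\eta_2}(S)=\alpha\int_\fD\big(\varphi_{\eta_1}(x_1),\nu_{\eta_2}(x_2)\big)\Omega.
\]
\end{lem}

\begin{proof}
Each side is $(\det Y)^{-b/2}$ times its value for $Y=1$ at $Y^{1/2}SY^{1/2}$. So assume $Y=1$, and put $\kappa=Z^{-1}-1$. Then
\[
\det\kappa=\frac{\det(1-Z)}{\det Z},\qquad\kappa_{11}+\det\kappa=\frac{1-Z_{11}}{\det Z},\qquad M\doteq\frac{\kappa_{12}^{b'}\kappa_{21}^{b''}}{(\det Z)^2}.
\]
The left-hand side of the lemma is the inverse transform of
\begin{equation}\label{eq:left}
M(Z)\frac{1-Z_{11}}{\det(1-Z)}\doteq\frac{(\kappa_{11}+\det\kappa)\,\kappa_{12}^{b'}\kappa_{21}^{b''}}{\det Z\det(1-Z)}.
\end{equation}

Write $x_j=a_je_++c_je_-$ in a fixed frame, and regard $\mathbf a=(a_j)$ and $\mathbf c=(c_j)$ as columns. By the decomposition of measures above, the integral on the right-hand side is a positive multiple of the density of the image of
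\[
\cH_{b'+1,b''+1}(a_1)\,\cH_{b'',b'}(a_2)\,e^{-\mathbf c^*\mathbf c}\rd x
\]
under $x\mapsto S(x)$. We compute the Laplace transform of this image measure for $0<\RE Z<1$. We have $\tr ZS(x)=\mathbf a^*Z\mathbf a-\mathbf c^*Z\mathbf c$, and for $\xi,\zeta\in\dC^2$,
\begin{equation}\label{eq:gauss}
\int e^{\xi^{\mathsf t}\mathbf a+\mathbf a^*\zeta-\xi^{\mathsf t}\zeta}\,e^{-\mathbf a^*Z\mathbf a-\mathbf c^*(1-Z)\mathbf c}\rd x
=\frac{\pi^4\exp(\xi^{\mathsf t}\kappa\zeta)}{\det Z\det(1-Z)}.
\end{equation}
By \eqref{eq:hermite}, the transform is a positive multiple of the coefficient of $\xi_1^{b'+1}\xi_2^{b''}\zeta_1^{b''+1}\zeta_2^{b'}$. Its numerator is a combination, with positive coefficients, of the monomials
\[
\kappa_{11}(\kappa_{11}\kappa_{22})^j\kappa_{12}^{b'-j}\kappa_{21}^{b''-j},\qquad0\leq j\leq\min(b',b'').
\]
Each of them is congruent modulo $\det\kappa$ to the numerator in \eqref{eq:left}. A multiple of $\det\kappa$ in the numerator contributes $(\det Z)^{-2}$ times a polynomial in $Z^{-1}$, which is negligible. The lemma follows.
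\end{proof}

It remains to integrate in $\eta_2$. In the coordinate \eqref{eq:frame}, the function $\rho$ attached to $x_j$ is $\rho_j=|a_j\ol z-c_j|^2/(1-|z|^2)$. For bases in a compact set, $\rho_1+\rho_2\gg(1-|z|^2)^{-1}$, so $e^{-\eta_1\rho_1-\eta_2\rho_2/2}$ absorbs every power of $(1-|z|^2)^{-1}$. Hence, uniformly for such bases and for $\eta\geq\eta_2$,
\begin{equation}\label{eq:estimate}
\int_\fD\big|(\varphi_{\eta_1}(x_1),\nu_\eta(x_2))\big|\,\Omega\ll\int_{|z|<1}e^{-\eta|a_2\ol z-c_2|^2/2}\rd^2z\ll\eta^{-1}.
\end{equation}
We may therefore integrate Lemma~\ref{le:derivative} against $\mathrm d\eta/\eta$ from $\eta_2$ to $\infty$. By Lemmas~\ref{le:limit} and~\ref{le:green}, the result is part~(2), as an identity of distributions. Its left-hand side is continuous by (W), and its right-hand side by Lemma~\ref{le:limit} and dominated convergence. So it holds pointwise, which proves Theorem~\ref{th:local}.\qed

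\begin{remark}
Although we do not need it, $\alpha=1$. Indeed, exchanging $(x_1,\eta_1)$ with $(x_2,\eta_2)$ conjugates $\cW_Y$. By Green's formula, it also conjugates the integral of the star product $g_{\eta_1}(x_1)*g_{\eta_2}(x_2)$, which is the right-hand side of part~(2) with $1$ in place of $\alpha$. So it conjugates $(1-\alpha)(g_{\eta_1}(x_1),\sfv(x_2))$. But the last pairing vanishes for negative $x_2$, and does not vanish identically for negative $x_1$. Thus Theorem~\ref{th:local} also recovers the local formula \cite[Theorem~8.5]{Liu26a}.
\end{remark}

\section{Averaging formula over orthogonal Shimura curves}\label{ss:5}

In this section, $V$ is an anisotropic ternary quadratic space over $F$, of signature $(1,2)$ at $v_0$ and positive definite at the other real places, and $H=\SO(V)$. The weight is a nonzero tuple $(b_v)_v$, the vector $[x_v]$ is the traceless part of $x_v^{\otimes b_v}$, and $k_v=b_v+3/2$. The domain $\fD$ consists of the oriented negative planes.

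The definitions of \S\ref{ss:3} carry over, with metaplectic groups, symmetric matrices, the definite space $\dR^3$, and $|\cdot|_F$ in place of $|\cdot|_E$. In (SW) and in $C_T$, the constant $8\pi^3$ becomes $8\sqrt2\pi^2$ times the Weil index of $(\dR^3)^2$, which is $i$ in the conventions of \cite{Liu26a}.

\begin{theorem}[{\cite[Theorem~6.13]{Liu26a}}]
In this setting, Theorem~\ref{th:main} holds for holomorphic cusp forms of weights $(b_v+3/2)_v$, with the factor $\frac12$ replaced by $2$.
\end{theorem}

\begin{proof}
A point of $\fD$ corresponds to a unit normal vector $e_+$. Write $x=ae_++c$ with $a\in\dR$ and $c\in e_+^\perp\simeq\dC$, so that again $\rho=|c|^2=a^2-\ell$. Put $(b',b'')=(b,0)$ and $\partial=\ol\partial=\frac12\,\mathrm d/\mathrm da$. Then $\cH_{m,n}=\cH_{m+n}$, where $\sum_m\cH_m(a)\xi^m/m!=e^{\xi a-\xi^2/4}$. We keep Definition~\ref{de:green} and list the changes in the proof.
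\begin{itemize}
\item The hyperbolic Laplacian sends $R(a)$ to $(\rho R')'$. If $\pi\Omega$ is the area form of curvature $-1$, then Lemma~\ref{le:operator} holds by the same invariance argument, with $\gamma=b(b+1)/4$. Lemma~\ref{le:green} and its proof are unchanged.

\item In Lemma~\ref{le:theta}, the function $ye^{-2\pi y|a|^2}$ becomes $y^{1/2}e^{-2\pi ya^2}$. It satisfies the same differential equation.

\item The special orthogonal group acts simply transitively on pairs with a given nonsingular moment matrix. The measures in \S\ref{ss:4} scale by $|\det|^3$, and
\[
\int_{T>0}e^{-2\pi\tr T}\rd T=2\sqrt2\,\Gamma(3/2)^2(2\pi)^{-3}=(8\sqrt2\pi^2)^{-1}.
\]

\item The proof of Lemma~\ref{le:laplace} gives $M\doteq\kappa_{12}^b(\det Z)^{-3/2}$. The denominator in \eqref{eq:left} and \eqref{eq:gauss} becomes $(\det Z)^{1/2}\det(1-Z)$, and the exponential becomes $\exp(\xi^{\mathsf t}\kappa\xi/4)$. Its coefficient of $\xi_1^{b+2}\xi_2^b$ is a positive combination of the monomials $\kappa_{11}(\kappa_{11}\kappa_{22})^j\kappa_{12}^{b-2j}$. These are congruent to $\kappa_{11}\kappa_{12}^b$ modulo $\det\kappa$, so Lemma~\ref{le:derivative} holds.

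\item On each of the two discs forming $\fD$, we have $\rho_j=|Q_j(z)|^2/(1-|z|^2)^2$ with $Q_j(z)=\ol{c_j}z^2-2a_jz+c_j$. A common zero of $Q_1$ and $Q_2$ in the closed disc would force $\det S=0$. So \eqref{eq:estimate} holds with $Q_2(z)$ in place of $a_2\ol z-c_2$, and with the bound $\eta^{-1/2}$, because $Q_2$ has at most a double zero. This bound is still integrable against $\mathrm d\eta/\eta$.
\end{itemize}
Two factors of $2$ remain. The exponent $s$ in \eqref{eq:whittaker} becomes $s/2$. Also, a nonempty $\fD_{x_2}$ now has two points, each contributing \eqref{eq:limit} to $(g_{\eta_1}(x_1),\sfv(x_2))$. Hence, after renaming $\alpha$, the right-hand sides of Theorem~\ref{th:local}(2) and of \eqref{eq:analytic} acquire a factor $\frac14$. The rest of the proof of Theorem~\ref{th:main} applies as written and gives the constant $2$.
\end{proof}

\begin{thebibliography}{KRY06}

\bibitem[BY21]{BY21} J.~H. Bruinier and T.~Yang, \emph{Arithmetic degrees of special cycles and derivatives of Siegel Eisenstein series}, J. Eur. Math. Soc. \textbf{23} (2021), 1613--1674.

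\bibitem[Bry89]{Bry89} J.-L. Brylinski, \emph{Heights for local systems on curves}, Duke Math. J. \textbf{59} (1989), 1--26.

\bibitem[FM06]{FM06} J.~Funke and J.~Millson, \emph{Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms}, Amer. J. Math. \textbf{128} (2006), 899--948.

\bibitem[GS19]{GS19} L.~E. Garcia and S.~Sankaran, \emph{Green forms and the arithmetic Siegel--Weil formula}, Invent. Math. \textbf{215} (2019), 863--975.

\bibitem[GZ86]{GZ86} B.~H. Gross and D.~B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[Kud97]{Kud97} S.~S. Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. (2) \textbf{146} (1997), 545--646.

\bibitem[KM86]{KM86} S.~S. Kudla and J.~J. Millson, \emph{The theta correspondence and harmonic forms. I}, Math. Ann. \textbf{274} (1986), 353--378.

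\bibitem[KRY06]{KRY06} S.~S. Kudla, M.~Rapoport, and T.~Yang, \emph{Modular forms and special cycles on Shimura curves}, Ann. of Math. Stud., vol.~161, Princeton University Press, 2006.

\bibitem[LL21]{LL21} C.~Li and Y.~Liu, \emph{Chow groups and $L$-derivatives of automorphic motives for unitary groups}, Ann. of Math. (2) \textbf{194} (2021), 817--901.

\bibitem[LS]{LS} D.~T.-B.~G. Lilienfeldt and A.~Shnidman, \emph{Derivatives of Rankin--Selberg $L$-functions and heights of generalized Heegner cycles}, arXiv:2408.04375.

\bibitem[Liu11]{Liu11} Y.~Liu, \emph{Arithmetic theta lifting and $L$-derivatives for unitary groups, I}, Algebra Number Theory \textbf{5} (2011), 849--921.

\bibitem[Liu26a]{Liu26a} Y.~Liu, \emph{Archimedean arithmetic Siegel--Weil formula for general weights over Shimura curves}, arXiv:2605.01646.

\bibitem[Liu26b]{Liu26b} Y.~Liu, \emph{Motivic generating functions and $L$-derivatives of cohomological automorphic representations}, arXiv:2611.10478.

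\bibitem[Shi82]{Shi82} G.~Shimura, \emph{Confluent hypergeometric functions on tube domains}, Math. Ann. \textbf{260} (1982), 269--302.

\bibitem[Wal88]{Wal88} N.~R. Wallach, \emph{Lie algebra cohomology and holomorphic continuation of generalized Jacquet integrals}, Representations of Lie groups, Kyoto, Hiroshima, 1986, Adv. Stud. Pure Math., vol.~14, 1988, pp.~123--151.

\bibitem[Zha97]{Zha97} S.~Zhang, \emph{Heights of Heegner cycles and derivatives of $L$-series}, Invent. Math. \textbf{130} (1997), 99--152.

\end{thebibliography}

\end{document}
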